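# Sharp criteria for mixing and separating log-concave measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boedihardjo and Xie asked which means and covariances two log-concave measures can have if their mixture is log-concave, and how well two log-concave measures can be separated when only these moments are known. We answer both questions up to absolute constants, for all dimensions, weights and covariances. For the second question we determine the minimax error exponent and show that quadratic classifiers attain its order. The proofs rest on two new inequalities for log-concave measures: a Hanson–Wright inequality with a Gaussian regime, and an optimal lower bound for relative entropy in terms of covariances.

## 1. Introduction

Throughout, $c,C>0$ are absolute constants that may change from line to line. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_{\rm F}$ for the Euclidean, operator and Frobenius norms, and $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$.

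A *datum* $(z_1,z_2,\Sigma_1,\Sigma_2)$ consists of two vectors in $\mathbb R^n$ and two positive definite matrices. Singular matrices are treated in Section 2. Let $\mathcal C_j$ be the class of log-concave probability measures with mean $z_j$ and covariance $\Sigma_j$. Boedihardjo and Xie [BX] study two problems.

**Mixing** [BX, Problem 2]. Identify the set $\Lambda_{n,\alpha}$ of data for which $\alpha\mu_1+(1-\alpha)\mu_2$ is log-concave for some $\mu_j\in\mathcal C_j$. By symmetry we take $0<\alpha\le\frac12$.

**Separation.** For a Borel set $L$ put
$$\operatorname{err}(L)=\max\Big\{\sup_{\mu_1\in\mathcal C_1}\mu_1(L^c),\ \sup_{\mu_2\in\mathcal C_2}\mu_2(L)\Big\}.$$
Let $\delta_{\rm all}$ be its infimum over all $L$. Let $\delta_{\rm quad}$ be its infimum over the sets $\{Q>0\}$, where $Q$ is a polynomial of degree at most two. How small are these numbers?

### Previous results

Put
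$$\Delta=(\Sigma_1+\Sigma_2)^{-1/2}(\Sigma_1-\Sigma_2)(\Sigma_1+\Sigma_2)^{-1/2},\qquad \beta=|(\Sigma_1+\Sigma_2)^{-1/2}(z_1-z_2)|.$$
For $n\ge2$, Theorems 1.1 and 1.2 of [BX] give the following.

- **(BX1)** If $\|\Delta\|_{\rm F}+\beta^2\le c$, the datum lies in $\Lambda_{n,\alpha}$ for every $\alpha$.
- **(BX2)** If the $\alpha$-mixture of two measures with these moments is log-concave, then $\|\Delta\|_{\rm F}+\beta^2\le C\sqrt{\log n}/\alpha$. The components need not be log-concave.
- **(BX3)** If $\delta<\frac12$ and $\|\Delta\|_{\rm F}+\beta^2\ge C\log^2(1/\delta)\sqrt{\log n}$, then $\delta_{\rm quad}\le\delta$.

The factors $\sqrt{\log n}$ can now be deleted, and we claim no credit for that. Letwin [L] proved $\operatorname{Var}\langle AX,X\rangle\le8\|A\|_{\rm F}^2$ for isotropic log-concave $X$; see also Chen–Klartag [CK] and Bizeul [B]. The full KLS conjecture was then proved by Bizeul, Klartag and Lehec [BKL], using a criterion of Song and Zhang; see also [SZ]. By a standard argument it gives
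$$\|\langle AX,X\rangle-\operatorname{tr}A\|_p\le C\big(p\|A\|_{\rm F}+p^2\|A\|\big),\qquad p\ge2.\tag{1}$$
For $A\succeq0$, Brazitikos and Milman [BM] obtained Gaussian bounds for the *lower* tail.

These results do not settle either problem. Condition (BX1) does not improve as $\alpha\to0$, and (BX3) has no converse. Moreover, $\|\Delta\|_{\rm F}\le\sqrt n$ however different the covariances are. This leaves open the "third regime" of [BX, §1.4]. There the authors conjecture that separation is possible whenever $\|\Sigma_2^{-1/2}\Sigma_1\Sigma_2^{-1/2}-I\|_{\rm F}$ is large, and ask for the optimal dependence of $\delta$ on $\Sigma_1,\Sigma_2$.

### New results

Let $\sigma_1^2,\dots,\sigma_n^2$ be the eigenvalues of $\Sigma_2^{-1}\Sigma_1$, with $\sigma_i>0$. Define
$$\phi(s)=s-1-\log s,\qquad m=|\Sigma_2^{-1/2}(z_1-z_2)|,\qquad \mathcal D=m+\sum_{i=1}^n\phi(\sigma_i).$$

**Theorem 1 (mixing).** For every $n$ and $0<\alpha\le\frac12$,
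$$\{\mathcal D\le c\log(1/\alpha)\}\ \subset\ \Lambda_{n,\alpha}\ \subset\ \{\mathcal D\le C\log(1/\alpha)\}.$$

Next put $u_i=\max(\sigma_i^2,\sigma_i^{-2})-1$ and
$$\Psi(p)=\sum_{i=1}^n\log\Big(1+\frac{u_i^2}{1+pu_i}\Big).$$
This function is continuous and nonincreasing, so there is a unique $p_*\ge0$ with $\Psi(p_*)=p_*$. Define $\mathcal E=\beta+p_*$.

**Theorem 2 (separation).** For every datum,
$$c\,e^{-C\mathcal E}\le\delta_{\rm all}\le\delta_{\rm quad}\le C\,e^{-c\mathcal E}.$$

For example, if $z_1=z_2$ and $\Sigma_1=(1+u)\Sigma_2$, then
$$\mathcal E\asymp\begin{cases}nu^2,&0<u\le n^{-1/3},\\ \sqrt{nu},&n^{-1/3}\le u\le n,\\ n\log(eu/n),&u\ge n.\end{cases}$$
In the nontrivial range $u\ge n^{-1/2}$, (BX3) without its logarithm gives only the exponent $n^{1/4}\min(u,1)^{1/2}$. The KLS bound (1) gives $\sqrt n\min(u,1)$.

The two main ingredients may be of independent interest.

**Theorem 3 (Hanson–Wright inequality).** Let $X$ be isotropic and log-concave, and let $A$ be symmetric. For all $p\ge2$,
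$$\|\langle AX,X\rangle-\operatorname{tr}A\|_p\le C\big(\sqrt p\,\|A\|_{\rm F}+p^2\|A\|\big).$$
Consequently, for $s>0$,
$$\mathbb P\big(|\langle AX,X\rangle-\operatorname{tr}A|\ge s\big)\le2\exp\Big(-c\min\Big\{\frac{s^2}{\|A\|_{\rm F}^2},\sqrt{\frac s{\|A\|}}\Big\}\Big).\tag2$$

Both terms are needed: the first for Gaussian vectors, the second for one exponential variable. With $A=I$ and $0<\varepsilon\le1$ we get
$$\mathbb P\big(|X|\ge(1+\varepsilon)\sqrt n\big)\le2\exp\big(-c\min\{\varepsilon^2n,\sqrt{\varepsilon n}\}\big),$$
whereas the exponential concentration supplied by KLS has exponent $\varepsilon\sqrt n$.

**Theorem 4 (entropy and covariance).** If $\nu\in\mathcal C_1$ and $\mu\in\mathcal C_2$, then their relative entropy satisfies
$$H(\nu|\mu)\ge c\Big(\min(m,m^2)+\sum_i\phi(\sigma_i)\Big).$$

For products of centered Laplace laws, $H(\nu|\mu)=\sum_i\phi(\sigma_i)$. So the covariance term has the optimal order for every pair $\Sigma_1,\Sigma_2$.

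In terms of the quantities used in [BX], we obtain the following.

**Corollary 5.**

(a) $\delta_{\rm quad}\le C\exp(-c(\|\Delta\|_{\rm F}+\beta))$.

(b) $\delta_{\rm quad}\le C\|\Sigma_2^{-1/2}\Sigma_1\Sigma_2^{-1/2}-I\|_{\rm F}^{-c}$. In particular, the third-regime conjecture holds.

(c) Under the hypothesis of (BX2), $\|\Delta\|_{\rm F}+\beta\le C\log(1/\alpha)$. If the components are log-concave, then $\|\Delta\|_{\rm F}^2+\beta\le C\log(1/\alpha)$. Both bounds have the optimal order in $\alpha$.

Part (a) and the first bound in (c) can also be derived from (1). We include them for direct comparison with (BX2) and (BX3).

## 2. Tools and reductions

The quantities $\sigma_i,m,\beta,\|\Delta\|_{\rm F}$ and both problems are invariant under invertible affine maps. We use the following known results.

**KLS** [BKL, Theorem 1.1]. There is an absolute constant $K$ such that $\operatorname{Var}f(X)\le K\,\mathbb E|\nabla f(X)|^2$ for every isotropic log-concave $X$ and locally Lipschitz $f$. Applying this to the signed power $p/2$ of $f-\operatorname{med}f$ gives the first inequality below. The second is the Maurey–Pisier inequality for a standard Gaussian vector $G$. For $p\ge2$,
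$$\|f(X)-\mathbb Ef(X)\|_p\le Cp\|\nabla f(X)\|_p,\qquad \|f(G)-\mathbb Ef(G)\|_p\le C\sqrt p\|\nabla f(G)\|_p.\tag3$$
KLS enters our proofs only through Theorem 3.

**Quadratic variance and Stein kernels** [L, Theorems 1.2 and 2.5]. Let $X$ be centered and log-concave with covariance $\Sigma$. For symmetric $B$,
$$\operatorname{Var}\langle BX,X\rangle\le8\|\Sigma^{1/2}B\Sigma^{1/2}\|_{\rm F}^2.\tag4$$
Moreover, there is a random matrix $\tau\succeq0$, defined jointly with $X$, such that
$$\mathbb E\|\tau\|_{\rm F}^2\le2\|\Sigma\|_{\rm F}^2,\qquad \mathbb E\langle X,v(X)\rangle=\mathbb E\operatorname{tr}(\tau\,Dv(X))\tag5$$
for every $C^1$ vector field $v$ with bounded derivative.

Here is how (5) follows from the cited statement. Letwin considers isotropic densities $e^{-V}\mathbf 1_\Omega$, with $\Omega$ bounded and convex and $V$ smooth and convex near $\overline\Omega$. He proves that Fathi's positive semidefinite Stein kernel $\tau_0$ [F] satisfies $\mathbb E\operatorname{tr}(B\tau_0B\tau_0)\le2\operatorname{tr}B^2$. Taking $B=\Sigma$ and $\tau=\Sigma^{1/2}\tau_0\Sigma^{1/2}$ gives (5) for linear images of such laws. In general, approximate by these laws and take a subsequential weak limit of $(X,\tau)$. The bounded fourth moments of $X$ and second moments of $\tau$ provide uniform integrability.

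**Slicing** [KL]. A log-concave density $f$ on $\mathbb R^k$ with covariance $\Sigma$ satisfies
$$\|f\|_\infty\le C^k(\det\Sigma)^{-1/2},\qquad \big|\mathsf h(f)-\tfrac12\log\det\Sigma\big|\le Ck,\tag6$$
where $\mathsf h(f)=-\int f\log f$. The second bound follows from the first and the maximality of Gaussian entropy.

**Exponential tails** (Borell's lemma). A centered log-concave real variable $Z$ of variance at most one satisfies
$$\mathbb P(|Z|\ge s)\le2e^{-cs},\qquad \|Z\|_p\le Cp,\qquad \log\mathbb Ee^{\lambda Z}\le C\lambda^2\quad(|\lambda|\le c).\tag7$$

**Eigenvalue perturbation.** For positive definite $P,Q$, let $\ell(P,Q)$ be the decreasing vector of logarithms of the singular values of $Q^{-1/2}P^{1/2}$. Thus $\ell(\Sigma_1,\Sigma_2)$ lists the $\log\sigma_i$. The Gelfand–Naimark theorem [Bh, §III.4] says that $\log s(AB)-\log s(B)$ is majorized by $\log s(A)$, where $s(\cdot)$ lists singular values in decreasing order. Applying it twice gives
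$$|\ell(P',Q')-\ell(P,Q)|\le|\ell(P',P)|+|\ell(Q',Q)|.\tag8$$

**Singular covariances.** Let $V_j=z_j+\operatorname{ran}\Sigma_j$. If $V_1=V_2$, work inside this affine space. Otherwise Theorems 1 and 2 hold with $\mathcal D=\mathcal E=\infty$, for the following reasons.

A log-concave mixture has a density on its affine hull. Hence so do both components, which forces $V_1=V_2$.

For separation, if $V_1\not\subset V_2$, the set $\{\operatorname{dist}(x,V_2)^2>0\}$ has error zero. If $V_1\subsetneq V_2$, take an affine function $a$ that vanishes on $V_1$ and is nonconstant on $V_2$. By (6) with $k=1$, the error of $\{a^2<\varepsilon\}$ tends to zero with $\varepsilon$.

## 3. Proof of Theorem 3

We use Eldan's stochastic localization [E], in the form of [LV, KP], up to a time $t\asymp1/p$. The localized measures can then be tilted by the quadratic form with either sign without losing log-concavity. Quadratic tilts of one sign were used for lower tails in [BM].

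Assume $\|A\|=1$, put $Q(x)=\langle Ax,x\rangle$, and let $\mu$ be the law of $X$. Let $\theta_t=tX+B_t$, where $B$ is an independent Brownian motion. The conditional law of $X$ given $\theta_t=\theta$ is
$$d\mu_{t,\theta}\propto e^{\langle\theta,x\rangle-t|x|^2/2}\,d\mu.$$
Denote its mean and covariance by $a_t(\theta)$ and $\Gamma_t(\theta)$. By the Brascamp–Lieb inequality, $\Gamma_t\preceq I/t$. When the argument $\theta$ is omitted, it is $\theta_t$. We recall that $a_t$ is a martingale with $da_t=\Gamma_t\,dW_t$ for a Brownian motion $W$.

**Step 1: a functional that is stable under tilts.** Fix $t>0$. For a log-concave $\rho$ with mean $a$ and covariance $\Gamma\preceq2I/t$, put
$$\Phi(\rho)=\|A\Gamma\|_{\rm F}+t^{-1/2}|Aa|.$$
Write $\operatorname{sd}$ for standard deviation. Expanding $Q$ around $a$, and using (4) and $\operatorname{tr}(A\Gamma A\Gamma)\le\|A\Gamma\|_{\rm F}^2$, we get
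$$\operatorname{sd}_\rho(Q)\le\sqrt8\,\|A\Gamma\|_{\rm F}+2\sqrt{2/t}\,|Aa|=\sqrt8\,\Phi(\rho).\tag9$$

Let $\rho_\lambda\propto e^{\lambda h}\rho$ be a family of such measures. Differentiating in $\lambda$ gives
$$\dot a=\operatorname{Cov}(x,h),\qquad \dot\Gamma=\operatorname{Cov}\big((x-a)(x-a)^T,h\big).$$
By duality, Cauchy–Schwarz and (4), we have $|\dot a|\le\sqrt{2/t}\operatorname{sd}(h)$ and $\|\dot\Gamma\|_{\rm F}\le\sqrt8\,(2/t)\operatorname{sd}(h)$. Therefore, for almost every $\lambda$,
$$\Big|\frac d{d\lambda}\Phi(\rho_\lambda)\Big|\le\frac8t\operatorname{sd}_{\rho_\lambda}(h).\tag{10}$$

Put $\Phi_t(\theta)=\Phi(\mu_{t,\theta})$ and $q_t(\theta)=\int Q\,d\mu_{t,\theta}$. Taking $h$ linear in (10), and using $\nabla q_t=\operatorname{Cov}_{\mu_{t,\theta}}(x,Q)$ with (9), we obtain
$$\operatorname{Lip}(\Phi_t)\le8t^{-3/2},\qquad|\nabla q_t|\le\sqrt{8/t}\;\Phi_t.\tag{11}$$

**Step 2: conditional fluctuations.** Take $\rho=\mu_{t,\theta}$, $h=Q$ and $|\lambda|\le t/4$. Then $\rho_\lambda$ is $(t/2)$-strongly log-concave, so its covariance is at most $2I/t$. By (9), (10) and Gronwall's lemma, $\Phi(\rho_\lambda)\le C\Phi_t(\theta)$.

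The second derivative of the logarithmic Laplace transform of $Q$ is $\operatorname{Var}_{\rho_\lambda}Q$. So (9) yields
$$\log\int e^{\lambda(Q-q_t(\theta))}\,d\mu_{t,\theta}\le C\lambda^2\Phi_t(\theta)^2,\qquad|\lambda|\le t/4.$$
This Bernstein-type bound implies $\|Q-q_t(\theta)\|_{L^p(\mu_{t,\theta})}\le C(\sqrt p\,\Phi_t(\theta)+p/t)$. Averaging over $\theta_t$,
$$\|Q(X)-q_t\|_p\le C\big(\sqrt p\,\|\Phi_t\|_p+p/t\big).\tag{12}$$

**Step 3: a good time.** We first show
$$\mathbb E\,a_ta_t^T\preceq KtI.\tag{13}$$
This is a version of a standard localization estimate (compare [K]). For a unit vector $e$, let $g(\theta)=\langle a_t(\theta),e\rangle$ and $f(x)=\mathbb Eg(tx+\sqrt tG)$. Gaussian integration by parts gives $\nabla f(x)=\sqrt t\,\mathbb E[G\,g(tx+\sqrt tG)]$. By Bessel's inequality, $\mathbb E|\nabla f(X)|^2\le t\,\mathbb Eg(\theta_t)^2$. Hence, by KLS,
$$\mathbb Eg(\theta_t)^2=\mathbb E[\langle X,e\rangle f(X)]\le\sqrt{\operatorname{Var}f(X)}\le\sqrt{Kt\,\mathbb Eg(\theta_t)^2},$$
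which proves (13).

By Itô's isometry and (13),
$$\int_{1/(2p)}^{1/p}\mathbb E\|A\Gamma_s\|_{\rm F}^2\,ds\le\mathbb E|Aa_{1/p}|^2\le\frac Kp\|A\|_{\rm F}^2.$$
Fix $t\in[\frac1{2p},\frac1p]$ with $\mathbb E\|A\Gamma_t\|_{\rm F}^2\le2K\|A\|_{\rm F}^2$. Using (13) again, $\mathbb E\Phi_t\le C\|A\|_{\rm F}$.

**Step 4: conclusion.** The vector $\theta_t$ has the law of $tX+\sqrt tG$. Applying (3) first in $G$ and then in $X$ gives
$$\|f(\theta_t)-\mathbb Ef(\theta_t)\|_p\le C(\sqrt{pt}+pt)\|\nabla f(\theta_t)\|_p\le C\|\nabla f(\theta_t)\|_p.$$
We apply this to $\Phi_t$ and to $q_t$. By (11),
$$\|\Phi_t\|_p\le C\big(\|A\|_{\rm F}+p^{3/2}\big),\qquad\|q_t-\operatorname{tr}A\|_p\le C\sqrt p\,\|\Phi_t\|_p.$$
Together with (12), this gives $\|Q(X)-\operatorname{tr}A\|_p\le C(\sqrt p\|A\|_{\rm F}+p^2)$. Markov's inequality and optimization in $p$ give (2). ∎

## 4. Proof of Theorem 4

In this section $\mu$ has a log-concave density $f$. The measure $\nu$ has a density $g$ and finite second moments, and $H=H(\nu|\mu)<\infty$. Derivatives of Brenier maps are understood almost everywhere, in the sense of Alexandrov.

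The first lemma is known (see [CE]). We include a proof that needs no smoothness.

**Lemma 6.** Let $T$ be the Brenier map from $\mu$ to $\nu$, and let $t_i$ be the eigenvalues of $DT$. Then $\sum_i\int\phi(t_i)\,d\mu\le H$. If $\nu$ is log-concave, the same holds for the Knothe map $T$, with $t_i=\partial_iT_i$.

*Proof.* For $0<s<1$ put $T_s=(1-s)\mathrm{id}+sT$, $J=\prod_i t_i$ and $J_s=\prod_i(1-s+st_i)$. Then
$$f=g(T)J\quad\mu\text{-a.e.},\qquad\int_{\{f>0\}}f(T_s)J_s\,dx\le1.$$
For the Brenier map this is McCann's change of variables theorem [M, §4]. For the Knothe map it follows from Fubini's theorem and one-dimensional changes of variables. Indeed, the conditional densities are continuous and positive inside their supports, so $T_i$ is increasing and $C^1$ in $x_i$.

Log-concavity gives $f(T_s)\ge f^{1-s}f(T)^s$. Hence
$$1\ge\int\Big(\frac fg(T)\Big)^sJ_sJ^{-s}\,d\mu.$$
By Jensen's inequality, $H\ge\int s^{-1}\log(J_sJ^{-s})\,d\mu$. The integrand is nonnegative and tends to $\sum_i\phi(t_i)$ as $s\to0$. Apply Fatou's lemma. ∎

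We now combine this with the positivity of the Stein kernel. Write $\Sigma_\rho$ for the covariance of $\rho$.

**Lemma 7.** For every $A\succeq0$,
$$\operatorname{tr}A(\Sigma_\mu-\Sigma_\nu)\le4\sqrt H\,\|A^{1/2}\Sigma_\mu A^{1/2}\|_{\rm F}.\tag{14}$$
If $\nu$ is log-concave, then also
$$\operatorname{tr}A(\Sigma_\nu-\Sigma_\mu)\le4\sqrt H\,\|A^{1/2}\Sigma_\nu A^{1/2}\|_{\rm F}.\tag{15}$$

*Proof.* Pushing both measures forward by $A^{1/2}$ onto $\operatorname{ran}A$ does not increase $H$. So we may assume $A=I$.

Let $\rho$ have a log-concave density, let $\rho'$ have finite second moments, and let $S=\nabla\zeta$ be the Brenier map from $\rho$ to $\rho'$. We claim that
$$\operatorname{tr}(\Sigma_\rho-\Sigma_{\rho'})\le\sqrt8\,\|\Sigma_\rho\|_{\rm F}\Big(\int\|(I-DS)_+\|_{\rm F}^2\,d\rho\Big)^{1/2}.\tag{16}$$
Both sides are unchanged by translating either measure, so assume both are centered. Let $X\sim\rho$ and take $\tau$ from (5). Then $\mathbb E\operatorname{tr}\tau=\mathbb E|X|^2$, and
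$$\mathbb E\operatorname{tr}(\tau\,DS(X))\le\mathbb E\langle X,S(X)\rangle.\tag{17}$$

For Lipschitz convex $\zeta$, (17) follows from (5) by mollification and Fatou's lemma, since $\operatorname{tr}(\tau D^2\zeta)\ge0$. In general use $\zeta_R(x)=\inf_y\{\zeta(y)+R|x-y|\}$. On the interior of the support of $\rho$, it satisfies $|\nabla\zeta_R|\le|\nabla\zeta|$ a.e., and it agrees with $\zeta$ on any given compact set once $R$ is large. Fatou's lemma and dominated convergence give (17).

Since $|x|^2-|y|^2\le2\langle x,x-y\rangle$ and $\tau\succeq0$,
$$\operatorname{tr}(\Sigma_\rho-\Sigma_{\rho'})\le2\,\mathbb E\langle X,X-S(X)\rangle\le2\,\mathbb E\operatorname{tr}\big(\tau(I-DS(X))_+\big).$$
Cauchy–Schwarz and (5) prove (16).

For (14), take $S=T$, the Brenier map from $\mu$ to $\nu$, and use Lemma 6 with $(1-t)_+^2\le2\phi(t)$. For (15), take $\rho=\nu$ and $S=T^{-1}$. Then $DS\circ T=(DT)^{-1}$ holds $\mu$-a.e. [M], and we use Lemma 6 with $(1-1/t)_+^2\le2\phi(t)$. ∎

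*Proof of Theorem 4.* Assume that $\mu$ is isotropic and $\Sigma_\nu=\operatorname{diag}(\sigma_i^2)$.

*The means.* By (7) and the variational formula for entropy, $\lambda m\le H+C\lambda^2$ for $0\le\lambda\le c$. Thus $H\ge c\min(m,m^2)$.

*Moderate eigenvalues.* Apply (14) with $A=\operatorname{diag}((1-\sigma_i^2)_+)$ and (15) with $A=\operatorname{diag}(\sigma_i^{-2}(1-\sigma_i^{-2})_+)$. This gives
$$\sum_i(1-\sigma_i^2)_+^2\le16H,\qquad\sum_i(1-\sigma_i^{-2})_+^2\le16H.\tag{18}$$

*Extreme eigenvalues.* Let $T$ be the Knothe map and put $d_i=\int\log\partial_iT_i\,d\mu$. The function $\psi(x)=\phi(e^x)=e^x-1-x$ is convex, so Lemma 6 and Jensen's inequality give $\sum_i\psi(d_i)\le H$.

Let $f_k,g_k$ be the marginal densities of the first $k$ coordinates. The first $k$ components of $T$ transport $f_k$ to $g_k$, so $\sum_{i\le k}d_i=\mathsf h(g_k)-\mathsf h(f_k)$. By (6), there is an absolute constant $C_0$ with
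$$\Big|\sum_{i\le k}(d_i-\log\sigma_i)\Big|\le C_0k,\qquad1\le k\le n.$$
All of this holds for any ordering of the coordinates.

We use an elementary majorization fact. Suppose $x_1\ge\dots\ge x_n$ and $\sum_{i\le k}x_i\le\sum_{i\le k}y_i$ for all $k$. Then, for convex nondecreasing $\chi\in C^1$, summation by parts gives
$$\sum_i\big(\chi(y_i)-\chi(x_i)\big)\ge\sum_i\chi'(x_i)(y_i-x_i)\ge0.$$

First order the $\sigma_i$ decreasingly, and take $x_i=\log\sigma_i-C_0$, $y_i=d_i$ and $\chi(x)=\psi(x_+)$. Then order them increasingly, and take $x_i=-\log\sigma_i-C_0$, $y_i=-d_i$ and $\chi(x)=\psi(-x_+)$. We obtain
$$\sum_{\log\sigma_i>C_0}\psi(\log\sigma_i-C_0)\le H,\qquad\sum_{\log\sigma_i<-C_0}\psi(\log\sigma_i+C_0)\le H.\tag{19}$$

If $|\log\sigma_i|\ge C_0+1$, then $\phi(\sigma_i)$ is at most a constant times the corresponding term of (19). Otherwise it is at most a constant times the corresponding term of (18). Hence $\sum_i\phi(\sigma_i)\le CH$. ∎

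## 5. Proof of Theorem 1

### Necessity

Let $\mu=\alpha\mu_1+(1-\alpha)\mu_2$ be log-concave, with mean $z$ and covariance $\Sigma$. Put $p=\log(1/\alpha)\ge\log2$. Since $\mu_1\le e^p\mu$ and $\mu_2\le2\mu$, we have $H(\mu_1|\mu)\le p$ and $H(\mu_2|\mu)\le\log2$. Theorem 4 gives
$$|\Sigma^{-1/2}(z_1-z)|+\sum_i\psi(\ell_i(\Sigma_1,\Sigma))\le Cp,\qquad|\Sigma^{-1/2}(z_2-z)|+|\ell(\Sigma_2,\Sigma)|\le C.$$
In particular $\Sigma_2\succeq c\Sigma$, so $m\le Cp$.

By (8), the vector $y=\ell(\Sigma_1,\Sigma_2)-\ell(\Sigma_1,\Sigma)$ satisfies $|y|\le C$. For such $y$ we have $\psi(x+y_i)\le C(\psi(x)+y_i^2)$ for all real $x$, as one sees by treating $|x|\le1$ and $|x|>1$ separately. Summing gives $\sum_i\phi(\sigma_i)\le Cp$. Thus $\mathcal D\le Cp$.

### Sufficiency

**Proposition 8.** Put $q=1+\mathcal D$ and $M=200$. If $\alpha\le e^{-3Mq}$, the datum lies in $\Lambda_{n,\alpha}$.

This implies the first inclusion of Theorem 1. Indeed, the eigenvalues of $\Delta$ are $\tanh\log\sigma_i$, so
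$$\|\Delta\|_{\rm F}^2+\beta\le C\mathcal D.\tag{20}$$
Hence (BX1) applies when $\mathcal D\le c_0$, for a suitable absolute $c_0>0$. (It is stated in [BX] for semidefinite matrices, so it also covers $n=1$.) If $c_0<\mathcal D\le c\log(1/\alpha)$ and $c$ is small enough, then $3Mq\le3M(1+c_0^{-1})\mathcal D\le\log(1/\alpha)$, and Proposition 8 applies.

*Proof of Proposition 8.* We construct a log-concave measure in $\mathbb R^{n+1}$, cut it by a hyperplane, and project the two pieces.

Assume $z_2=0$, $\Sigma_2=I$ and $\sigma_1\ge\dots\ge\sigma_n$. Then $|z_1|\le q$, and $\phi(\sigma_i)\le q-1$ implies $e^{-q}\le\sigma_i\le2q$.

**Step 1: the extra coordinate.** For $s>0$ and $t\in[0,1]$ put
$$w_s(t)=\frac{|s-1|}{1-t+st}.$$
Taylor's formula for $t\mapsto-\log(1-t+st)$ gives $\int_0^1(1-t)w_s(t)^2\,dt=\phi(s)$. Define $U$ on $[0,1]$ by
$$U(0)=0,\qquad U'(0)=Mq,\qquad U''=M\Big(1+\sum_iw_{\sigma_i}^2\Big).$$
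Then $U'\ge Mq$ and $0\le U\le2Mq$.

Let $T$ have density proportional to $e^{-U}$ on $[0,1]$. This density is at least $e^{-2Mq}$. Choose $\eta$ with $\mathbb P(T>1-\eta)=\alpha$, and put $J_1=(1-\eta,1]$ and $J_2=[0,1-\eta]$. Write $\mathbb E_j$ for expectation given $T\in J_j$, and $\|\cdot\|_{(j)}$ for the corresponding $L^2$ norm.

Since $U'\ge Mq$, the law of $T$ given $J_2$ is stochastically dominated by the exponential law of rate $Mq$. Therefore
$$\eta\le\alpha e^{2Mq}\le e^{-Mq},\qquad\|T\|_{(2)}\le\varepsilon:=\frac2{Mq}.\tag{21}$$

**Step 2: the means.** Let $t_j$ and $v_j$ be the mean and variance of $T$ given $J_j$. Put
$$b=\frac{z_1}{t_1-t_2},\qquad\widetilde\Sigma_j=\Sigma_j-v_jbb^T.$$
By (21), $t_1-t_2\ge\frac12$ and $|b|\le2q$. Moreover,
$$v_2|b|^2\le4q^2\varepsilon^2\le\tfrac12,\qquad v_1|\Sigma_1^{-1/2}b|^2\le4q^2e^{2q}\eta^2\le\tfrac12.$$
So $\widetilde\Sigma_j$ is positive definite. As the perturbation has rank at most one, $|\ell(\widetilde\Sigma_j,\Sigma_j)|\le\frac12\log2$.

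Write $\widetilde\Sigma_2=SS^T$ and $\widetilde\Sigma_1=S\operatorname{diag}(s_i^2)S^T$, with $s_1\ge\dots\ge s_n>0$. By (8), $s_i=\sigma_ie^{y_i}$ with $|y|\le\log2$. In particular $e^{-q}/2\le s_i\le4q$. Also,
$$|s_i-1|\le2|\sigma_i-1|+2\min(1,\sigma_i)|y_i|,\qquad 1-t+s_it\ge\tfrac12(1-t+\sigma_it)\ge\tfrac12\min(1,\sigma_i).$$
It follows that
$$w_{s_i}\le4\big(w_{\sigma_i}+|y_i|\big).\tag{22}$$

**Step 3: the variances.** For $r>0$ let
$$R(r)=\frac{\|1-T+rT\|_{(1)}}{\|1-T+rT\|_{(2)}}.$$
This function is continuous, and $R(1)=1$. We claim that for every $s\in[e^{-q}/2,4q]$ there is $r>0$ with
$$R(r)=s,\qquad w_r\le2w_s.\tag{23}$$

If $s\ge1$, then $\eta+s\varepsilon\le\frac12$, and (21) gives
$$R(2s-1)\ge\frac{1+2(s-1)(1-\eta)}{1+2(s-1)\varepsilon}\ge s.$$
So $R(r)=s$ for some $r\in[1,2s-1]$, and every such $r$ satisfies $w_r\le2w_s$.

If $s<1$, put $s'=1/s$. Then $\varepsilon+s'\eta\le\frac12$, and
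$$R\Big(\frac1{2s'-1}\Big)^{-1}\ge\frac{1+2(s'-1)(1-\varepsilon)}{1+2(s'-1)\eta}\ge s'.$$
So $R(r)=s$ for some $r$ with $1/r\in[1,2s'-1]$. The identity $w_r(t)=w_{1/r}(1-t)$ again gives $w_r\le2w_s$. This proves (23).

Choose such an $r_i$ for each $s_i$, and define the positive affine functions
$$g_i(t)=\frac{1-t+r_it}{\|1-T+r_iT\|_{(2)}}.$$
Then $\mathbb E_2\,g_i(T)^2=1$ and $\mathbb E_1\,g_i(T)^2=s_i^2$. By (22) and (23),
$$-\sum_i(\log g_i)''=\sum_iw_{r_i}^2\le128\Big(\sum_iw_{\sigma_i}^2+|y|^2\Big)\le U''.\tag{24}$$

**Step 4: the measures.** Let $\xi_1,\dots,\xi_n$ be uniform on $[-\sqrt3,\sqrt3]$, independent of each other and of $T$. Put $Y_i=g_i(T)\xi_i$. The density of $(T,Y)$ is proportional to $\exp(-U(t)-\sum_i\log g_i(t))$ on the convex set
$$\{(t,x):0\le t\le1,\ |x_i|\le\sqrt3\,g_i(t)\text{ for all }i\}.$$
By (24) it is log-concave. So are its restrictions to $\{t\in J_1\}$ and $\{t\in J_2\}$.

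Let $Z=(T-t_2)b+SY$, and let $\mu_j$ be the law of $Z$ given $T\in J_j$. Affine images preserve log-concavity. Hence $\mu_1$, $\mu_2$ and the law $\alpha\mu_1+(1-\alpha)\mu_2$ of $Z$ are all log-concave.

Finally, $\mathbb E(Y\mid T)=0$. So $\mu_j$ has mean $(t_j-t_2)b=z_j$ and covariance $v_jbb^T+\widetilde\Sigma_j=\Sigma_j$. ∎

## 6. Proof of Theorem 2

### Upper bound

If $\beta>0$, consider the linear functional given by the vector $\beta^{-1}(\Sigma_1+\Sigma_2)^{-1}(z_1-z_2)$. It has variance at most one under both measures, and its two means differ by $\beta$. As in [BX], thresholding at the midpoint has error at most $2e^{-c\beta}$, by (7).

It remains to find a quadratic set with error at most $Ce^{-cP}$, where $P=p_*$. We may assume that $P$ exceeds a large absolute constant.

Exchanging the labels $1$ and $2$ preserves the $u_i$ and $\delta_{\rm quad}$. So we may assume that the indices with $\sigma_i>1$ contribute at least $P/2$ to $\Psi(P)=P$. Choose coordinates with $z_2=0$, $\Sigma_2=I$ and $\Sigma_1=\operatorname{diag}(\sigma_i^2)$. One of the sets
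$$I_1=\{i:\sigma_i>1,\ u_i\le P\},\qquad I_2=\{i:\sigma_i>1,\ u_i>P\}$$
contributes at least $P/4$. Let $\mu_j\in\mathcal C_j$ be arbitrary.

**Case 1: $I_1$ contributes at least $P/4$.** Put $a_i=u_i/(1+Pu_i)$ for $i\in I_1$, and $a_i=0$ otherwise. Set
$$A=\operatorname{diag}(a_i),\qquad S=\sum_ia_iu_i\ge P/4,\qquad L=\{\langle Ax,x\rangle>\operatorname{tr}A+S/2\}.$$
Then $\|A\|\le1/P$ and $\operatorname{tr}A\Sigma_1=\operatorname{tr}A+S$. On $I_1$ we have $(1+u_i)^2\le2(1+Pu_i)$, so
$$\|A\|_{\rm F}^2\le\|A^{1/2}\Sigma_1A^{1/2}\|_{\rm F}^2=\sum_ia_i^2(1+u_i)^2\le2S.$$
By (2),
$$\mu_2(L)\le2\exp\big(-c\min\{S,\sqrt{SP}\}\big)\le2e^{-cP}.$$

If $\mu_1(L^c)>0$, let $\nu$ be $\mu_1$ conditioned on $L^c$. Then $H(\nu|\mu_1)=-\log\mu_1(L^c)$, and
$$\operatorname{tr}A\Sigma_\nu\le\int\langle Ax,x\rangle\,d\nu\le\operatorname{tr}A\Sigma_1-S/2.$$
Now (14) gives $S/2\le4\sqrt{2S\,H(\nu|\mu_1)}$. Thus $\mu_1(L^c)\le e^{-S/128}\le e^{-cP}$.

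**Case 2: $I_2$ contributes at least $P/4$.** Then $\prod_{i\in I_2}(1+u_i/P)\ge e^{P/4}$. Let $k=|I_2|$. For a small absolute constant $\gamma>0$ put
$$L=\Big\{\sum_{i\in I_2}x_i^2>2k+\gamma^2P^2\Big\}.$$
By (2) with $s=k+\gamma^2P^2$, we have $\mu_2(L)\le2e^{-c\sqrt s}\le2e^{-c\gamma P}$.

A ball of radius $r$ in $\mathbb R^k$ has volume at most $(2\pi er^2/k)^{k/2}$. Apply (6) to the marginal of $\mu_1$ on the coordinates in $I_2$, and use $1+u_i\ge\frac P2(1+u_i/P)$. For an absolute constant $C_1$,
$$\mu_1(L^c)^2\le\Big(C_1\frac{2k+\gamma^2P^2}k\Big)^k\prod_{i\in I_2}\frac1{1+u_i}\le e^{-P/4}\Big(\frac{4C_1}P+\frac{2C_1\gamma^2P}k\Big)^k.$$
Choose $\gamma$ with $2C_1\gamma^2=\frac18$. For $P\ge4C_1$ the right side is at most $e^{-P/8}$. This completes the upper bound.

### Lower bound

We construct a single Gaussian measure such that any set of Gaussian measure at least $\frac12$ has measure at least $ce^{-C\mathcal E}$ under some member of each class.

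Put $P=1+p_*$. Let $\omega_i$ be the $i$-th term of $\Psi(P)$, so that $\sum_i\omega_i\le P$. Define
$$y_i=\begin{cases}0,&u_i\le1/P,\\ \min(u_i,P),&u_i>1/P,\end{cases}\qquad\kappa_i=\frac{1+y_i}{1+u_i}\le1.$$
We claim that
$$\sum_iy_i\le3P^2,\qquad\sum_i\phi(\kappa_i)\le3P.\tag{25}$$

If $u_i\le1/P$, then $\omega_i\ge\log(1+u_i^2/2)\ge u_i^2/3\ge\phi(\kappa_i)/3$.

If $u_i>1/P$, then $\omega_i\ge\log(1+u_i/(2P))\ge y_i/(3P)$. In this range $\kappa_i=1$ unless $u_i>P$, and in that case $\phi(\kappa_i)\le\log(u_i/P)\le2\omega_i$. This proves (25).

Choose coordinates in which both covariances are diagonal. Let $\Gamma$ be the diagonal matrix and $z$ the point given by
$$\Gamma_{ii}=(1+y_i)\min\{(\Sigma_1)_{ii},(\Sigma_2)_{ii}\},\qquad z=z_2+\Sigma_2(\Sigma_1+\Sigma_2)^{-1}(z_1-z_2).$$
A direct computation gives $\sum_{j=1}^2|\Sigma_j^{-1/2}(z-z_j)|^2=\beta^2$.

Let $L$ be any Borel set. One of the error sets $B_1=L^c$ and $B_2=L$ has $N(z,\Gamma)$-measure at least $\frac12$. Call it $B_j$. Translate and rescale the coordinates so that $z_j=0$ and $\Sigma_j=I$. Now $|z|\le\beta$, and each $\Gamma_{ii}$ equals $1+y_i$ or $\kappa_i$.

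Let $\Gamma_0=\operatorname{diag}(\min(\Gamma_{ii},1))$. Then $N(z,\Gamma)$ is the average of $N(W,\Gamma_0)$ over $W\sim N(z,\Gamma-\Gamma_0)$. By (25), $\mathbb E|W|^2\le\beta^2+3P^2$. Markov's inequality therefore gives a point $w$ with
$$|w|\le2\sqrt{\beta^2+3P^2},\qquad N(w,\Gamma_0)(B_j)\ge\tfrac14.$$

Again by (25), $H\big(N(w,\Gamma_0)\,|\,N(w,I)\big)\le3P/2$. The standard inequality $\rho(B)\log(1/\rho'(B))\le H(\rho|\rho')+\log2$ yields
$$N(w,I)(B_j)\ge e^{-6P}/16.$$

Finally, let $\mu_j$ be the product of the Laplace density $2^{-1/2}e^{-\sqrt2|s|}$ in the direction of $w$ (any direction if $w=0$) and the standard Gaussian on the orthogonal complement. It is isotropic and log-concave, so $\mu_j\in\mathcal C_j$. The inequality $(s-|w|)^2/2\ge\sqrt2\,(|s|-|w|)-1$ shows that $N(w,I)\le2e^{\sqrt2|w|}\mu_j$. Therefore
$$\operatorname{err}(L)\ge\mu_j(B_j)\ge\tfrac1{32}e^{-6P-\sqrt2|w|}\ge ce^{-C\mathcal E}.\qquad∎$$

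## 7. Proof of Corollary 5

**(a)** The eigenvalues of $\Delta$ have moduli $u_i/(2+u_i)\le\min(u_i,1)$. The function $u\mapsto u^2/(1+pu)$ is increasing, and $\log(1+x)\ge x/2$ on $[0,1]$. Hence
$$p_*=\Psi(p_*)\ge\frac{\|\Delta\|_{\rm F}^2}{2(1+p_*)}.$$
So $1+p_*\ge\|\Delta\|_{\rm F}/\sqrt2$, and Theorem 2 applies.

**(b)** The norm in question is at most $|u|=(\sum_iu_i^2)^{1/2}$. We may assume $|u|\ge1$. Then
$$e^{p_*}\ge\sum_i\frac{u_i^2}{1+p_*u_i}\ge\frac{|u|^2}{1+p_*|u|}\ge\frac{|u|}{1+p_*}.$$
So $|u|\le e^{2p_*}$, and Theorem 2 applies.

**(c)** For log-concave components the bound follows from Theorem 1 and (20). Theorem 1 also shows that both terms have the optimal order. For $\beta$, take equal covariances. For $\Delta$, take equal means, $\Sigma_1=2\Sigma_2$ and $n=\lfloor c\log(1/\alpha)\rfloor$.

For arbitrary components, make the mixture $\mu$ isotropic and put $p=2+\log(1/\alpha)$. Since $\mu_j\le e^p\mu$, we have $|\int f\,d\mu_j|\le e\|f\|_{L^p(\mu)}$ for every $f$. By (7) and Theorem 3,
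$$|z_j|\le Cp,\qquad|\operatorname{tr}A(\Sigma_j-I)|\le C\big(\sqrt p\,\|A\|_{\rm F}+p^2\|A\|\big).$$
Since $\mu_2\le2\mu$, the one-dimensional marginals of $\mu_2$ have densities bounded by an absolute constant. Hence $\Sigma_2\succeq cI$, and $W=(\Sigma_1+\Sigma_2)^{-1/2}$ satisfies $\|W\|\le C$. This gives $\beta\le Cp$.

Taking $A=W\Delta W$ and using $\|\Delta\|\le1$, we get
$$\|\Delta\|_{\rm F}^2=\operatorname{tr}A(\Sigma_1-\Sigma_2)\le C\big(\sqrt p\,\|\Delta\|_{\rm F}+p^2\big).$$
Thus $\|\Delta\|_{\rm F}\le Cp$.

For optimality, let $\mu$ be the isotropic product of $n$ Laplace laws. Let $\mu_1$ be the average of its $2n$ translates by $\pm\sqrt n\,e_i$. With $\alpha=e^{-\sqrt{2n}}$ we have $\alpha\mu_1\le\mu$, so $\mu_2=(\mu-\alpha\mu_1)/(1-\alpha)$ is a probability measure. Here $\Sigma_1=2I$ and $\Sigma_2=\frac{1-2\alpha}{1-\alpha}I$. Therefore $\|\Delta\|_{\rm F}\ge\sqrt n/3\ge c\log(1/\alpha)$. ∎
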